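\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\mathbf G_{n,m}}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Bernstein type theorems via monotonicity]
{Bernstein type theorems in higher codimension via the monotonicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that a complete minimal submanifold of
Euclidean space is affine if its Gauss image lies in a closed
geodesic ball of radius $\frac{\sqrt2}{4}\pi$. This contains both
Bernstein type theorems of Xin-Yang. The proof applies the
monotonicity formula twice. It needs no Simons identity, no Harnack
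inequality and no geometric measure theory.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth map $f:\R^n\to\R^m$ whose graph is minimal. When
$m=1$ and $n\le 7$, Bernstein's theorem, as extended by Simons
\cite{si}, says that $f$ is affine. This fails for $n\ge8$
\cite{bdg}, but Moser \cite{mo} recovered it in every dimension
under a gradient bound. Schoen-Simon-Yau \cite{ssy} and
Ecker-Huisken \cite{eh} reached results of this kind through
curvature estimates.

In higher codimension there are non-flat minimal cones which are
Lipschitz graphs \cite{lo}, and one imposes quantitative conditions
on the Gauss map $\gamma:M\to\Gr$. Here $\Gr$ is the Grassmannian of
oriented $n$-planes in $\R^{n+m}$ with its canonical metric. Write
$\rho$ for the distance from a fixed $P_0\in\Gr$.
Hildebrandt-Jost-Widman \cite{hjw} treated the case
$\sup\rho\circ\gamma<\frac{\sqrt2}{4}\pi$. Xin-Yang allowed the
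Gauss image to approach the boundary of this ball.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{xy}}]\label{XY}
Suppose that $\rho\circ\gamma<\frac{\sqrt2}{4}\pi$ on a complete
minimal submanifold $M^n$ of $\R^{n+m}$. Suppose also that either
$n\le6$, or $(\frac{\sqrt2}{4}\pi-\rho\circ\gamma)^{-1}=o(R)$, with
$R$ the Euclidean distance from a point of $M$. Then $M$ is an
affine $n$-plane.
\end{thm}

Their proof combines Simons' identity, a sharpened bound for its
quartic term, a Kato type inequality and Hessian comparison on $\Gr$
with the methods of \cite{ssy} and \cite{eh}.

Two later routes make both extra hypotheses unnecessary. Each uses
the volume element $v=\det(I+Df^TDf)^{1/2}$ of $M$ as a graph over
$P_0$. Jost-Xin-Yang \cite{jxy} proved flatness when $\sup v<3$,
which holds on the above ball. They use the regularity theory of
harmonic maps and an iteration that shrinks the Gauss image. The
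other route, the shortest we know of, is the argument of Wang
\cite{wa} together with the inequality
\begin{equation}\label{intro}
\Delta\log v\ge\delta|B|^2,\qquad\delta>0,
\end{equation}
where $B$ is the second fundamental form. In terms of the singular
values $\la_i$ of $Df$, Wang proved (\ref{intro}) when
$\la_i\la_j\le\Lambda<1$ for $i\ne j$, and Ding-Jost-Xin \cite{djx}
proved it for $\Lambda<\sqrt2$. On this route one passes to a
tangent cone at infinity, shows that this possibly singular cone is
flat, and concludes by Allard's regularity theorem \cite{al}.

We keep (\ref{intro}), which is proved from scratch in \S2, and
replace everything after it by the direct argument of \S3. The
monotonicity formula with weight $\log v$ gives large scales on which
$D^2f$ is small in $L^2$. By the Poincar\'e inequality on a Euclidean
ball, the density at infinity is then one. The same formula with
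weight $1$ shows that $f$ is affine. In \S4 we deduce the following
statement, which contains Theorem \ref{XY}.

\begin{thm}\label{main}
For any $n$ and $m$, a complete minimal submanifold $M^n$ of
$\R^{n+m}$ with $\rho\circ\gamma\le\frac{\sqrt2}{4}\pi$ is an affine
$n$-plane.
\end{thm}

As explained above, this statement is known, and our contribution is
the proof. It takes no varifold limit and uses no regularity theorem.
Beyond basic Riemannian geometry and the distance formula on $\Gr$,
it needs only the Poincar\'e inequality, the Arzel\`a-Ascoli theorem
and dominated convergence. Curvature estimates come afterwards, as a
consequence (Theorem \ref{curv}).

The separate ideas in \S3 have well-known sources. The weighted
monotonicity formula is the one behind the mean value inequality of
Michael-Simon \cite{ms}. Finding a scale of small energy from a
bounded, strongly subharmonic function, and applying the Poincar\'e
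inequality there, comes from the theory of harmonic maps \cite{gh};
see \cite{jxy} for Gauss maps. Rigidity at density one goes back to
Fleming \cite{fl}. Sampaio-da Silva \cite{ss} use it for Moser type
theorems under assumptions on the behaviour at infinity. The point
here is that these three ideas together suffice, with no iteration.

All submanifolds below are smooth, connected and immersed.

\section{A Subharmonic Function via Graph Coordinates}

Let $M$ be a minimal graph, parametrized by $X(x)=(x,f(x))$.
Subscripts on $X$ denote partial derivatives, and repeated indices
are summed over $1,\dots,n$ in expressions containing $g^{ij}$. Put
$$g_{ij}=\ip{X_i}{X_j},\qquad u=\log v=\tfrac12\log\det(g_{ij}).$$
Call a vector \emph{vertical} if it lies in $\{0\}\times\R^m$. A
vertical vector tangent to $M$ is zero. Each $X_{jk}$ is vertical,
and its normal part is $B_{jk}=B(X_j,X_k)$. By minimality
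$g^{jk}X_{jk}$ is tangent, so it vanishes. In particular the
Christoffel symbols have zero trace. Thus
\begin{equation}\label{mss}
g^{jk}X_{jk}=0,\qquad \Delta=g^{jk}\partial_j\partial_k.
\end{equation}

Fix a point, and write the singular values of $Df$ there as
$\la_i=\tan\theta_i$, $0\le\theta_i<\frac\pi2$. Choose an orthonormal
basis $a_1,\dots,a_n$ of $\R^n$ with $Df(a_i)=\la_ib_i$, where
$b_i=0$ if $\la_i=0$ and the remaining $b_i$ are orthonormal. Set
$$e_i=(\cos\theta_i\,a_i,\ \sin\theta_i\,b_i),\qquad
\nu_i=(-\sin\theta_i\,a_i,\ \cos\theta_i\,b_i).$$
The $e_i$ form an orthonormal tangent basis, the non-zero $\nu_i$ are
orthonormal normal vectors, and
\begin{equation}\label{vert}
\ip{e_i}{Y}=\la_i\ip{\nu_i}{Y}\qquad\text{for every vertical }Y.
\end{equation}

A linear change of the parameter $x$ keeps $X_{jk}$ vertical,
preserves (\ref{mss}), and changes $u$ by a constant. So, to compute
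$\Delta u$, we may assume $X_i=e_i$ at our point. There, put
$$h_{ijk}=\ip{\nu_i}{X_{jk}},\qquad
\G_{ijk}=\ip{X_i}{X_{jk}}=\la_ih_{ijk}.$$
Both are symmetric in $j,k$, and $\sum h_{ijk}^2\le|B|^2$. At the
point we have
\begin{gather*}
\partial_kg^{ij}=-\G_{ijk}-\G_{jik},\qquad
\sum_{i,k}|X_{ik}|^2=|B|^2+\sum_{i,j,k}\G_{ijk}^2,\\
\sum_kX_{ikk}=2\sum_{j,k}\G_{jik}X_{jk},
\end{gather*}
the last by differentiating the first equation of (\ref{mss}) in
$x^i$. Differentiating $\partial_ku=g^{ij}\ip{X_i}{X_{jk}}$ now gives
\begin{equation}\label{lap}
\begin{aligned}
\Delta u&=-\sum_{i,j,k}(\G_{ijk}+\G_{jik})\G_{ijk}
 +\sum_{i,k}|X_{ik}|^2+\sum_{i,k}\ip{X_i}{X_{ikk}}\\
&=|B|^2+\sum_{i,j,k}\G_{ijk}\G_{jik}
 =|B|^2+\sum_{i,j,k}\la_i\la_jh_{ijk}h_{jki}.
\end{aligned}
\end{equation}
This is Wang's formula \cite{wa}; see also \cite{fc}. It leads to the
inequality of Ding-Jost-Xin \cite{djx} as follows.

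\begin{lem}\label{sub}
At a point where $\la_i\la_j\le\Lambda$ for all $i\ne j$, with
$\Lambda\ge0$,
$$\Delta u\ge\Big(1-\frac{\Lambda}{\sqrt2}\Big)|B|^2.$$
\end{lem}

\begin{proof}
Permuting the indices cyclically, we write the last sum in
(\ref{lap}) as $\frac13\sum_{i,j,k}T_{ijk}$, where
$$T_{ijk}=\la_i\la_j\,ab+\la_j\la_k\,bc+\la_k\la_i\,ca,\qquad
(a,b,c)=(h_{ijk},h_{jki},h_{kij}).$$
If $i=j$ then $a=b$. So the first term can be negative only when
$i\ne j$, and then its coefficient is at most $\Lambda$. The same
applies to the other two terms. Since $(ab)(bc)(ca)\ge0$, one of the
three products is non-negative, say $bc$. Hence
$$T_{ijk}\ge-\Lambda|a|\big(|b|+|c|\big)
\ge-\frac{\Lambda}{\sqrt2}\,(a^2+b^2+c^2).$$
Summing over $i,j,k$ gives
$\frac13\sum T_{ijk}\ge-\frac{\Lambda}{\sqrt2}|B|^2$.
\end{proof}

\section{Flatness via a Monotonicity Formula}

Now let $M$ be an entire minimal graph with $f(0)=0$. Split the
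position vector into tangent and normal parts, $X=X^T+X^N$. Then
$\nabla|X|^2=2X^T$, and $\Delta|X|^2=2n$ by (\ref{mss}). For $R>0$
put
$$\eta=\big(1-R^{-2}|X|^2\big)_+ .$$
This function has compact support in $M$. Moreover $\eta^2$ is $C^1$
and $\eta^3$ is $C^2$, with
\begin{align*}
\partial_R(R^{-n}\eta^2)&=-nR^{-n-1}\eta^2+4R^{-n-3}\eta\,|X|^2,\\
\tfrac16R^{1-n}\Delta(\eta^3)&=-nR^{-n-1}\eta^2+4R^{-n-3}\eta\,|X^T|^2.
\end{align*}
Subtract, multiply by a smooth function $\phi$, and integrate by
parts. For $I_\phi(R)=R^{-n}\int_M\phi\,\eta^2$ we obtain the
monotonicity formula
\begin{equation}\label{mono}
I_\phi'(R)=\frac16R^{1-n}\int_M\eta^3\Delta\phi
+4R^{-n-3}\int_M\phi\,\eta\,|X^N|^2.
\end{equation}

\begin{pro}\label{flat}
Let $f:\R^n\to\R^m$ be smooth and $L$-Lipschitz, with minimal graph
$M$. Suppose that a bounded smooth function $u\ge0$ on $M$ satisfies
$\Delta u\ge\delta|B|^2$ for a constant $\delta>0$. Then $f$ is
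affine.
\end{pro}

\begin{proof}
Assume $f(0)=0$. Let $U$ be the unit ball of $\R^n$ and
$f_R(x)=f(Rx)/R$. By scaling, $I_1(R)=E(f_R)$, where
$$E(F)=\int_U\big(1-|x|^2-|F|^2\big)_+^2\,
\det(I+DF^TDF)^{1/2}\,dx.$$
All $f_R$ are $L$-Lipschitz, so $I_1$ is bounded, and hence so is
$I_u$. If $F$ is linear, $E(F)$ is the integral of $(1-|X|^2)_+^2$
over an $n$-plane through the origin. By rotational symmetry this is
a constant $c_n$, independent of $F$. As $R\to0$, $f_R$ tends to the
linear map $Df(0)$ in $C^1(\overline U)$. Therefore
\begin{equation}\label{zero}
\lim_{R\to0}I_1(R)=c_n.
\end{equation}

\emph{Step 1: the weight $\phi=u$.} By (\ref{mono}),
$$R\,I_u'(R)\ge\frac\delta6\,R^{2-n}\int_M\eta^3|B|^2.$$
Since $I_u$ is bounded and $\int_1^\infty dR/R=\infty$, the right
side tends to zero along some sequence $R_k\to\infty$.

Put $K=\sqrt{1+L^2}$. By (\ref{vert}), a vertical vector $Y$ has
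$|Y^T|\le L|Y^N|$, so $|Y|\le K|Y^N|$. Together with
$I\le(g_{ij})\le K^2I$, this gives $|D^2f|\le K^3|B|$ and $v\ge1$.
Also $|X|\le K|x|$, so $\eta\ge\frac34$ where $|x|\le R/(2K)$. With
$r_k=R_k/(2K)$ we conclude that
\begin{equation}\label{small}
\int_U|D^2f_{r_k}|^2\,dx
=r_k^{2-n}\int_{|x|<r_k}|D^2f|^2\,dx\longrightarrow0.
\end{equation}

\emph{Step 2: the density at infinity.} The mean values of
$Df_{r_k}$ over $U$ are bounded, so along a subsequence they converge
to a matrix $A$. By (\ref{small}) and the Poincar\'e inequality on
$U$, $Df_{r_k}\to A$ in $L^2(U)$. Along a further subsequence,
$Df_{r_k}\to A$ almost everywhere and, by Arzel\`a-Ascoli, $f_{r_k}$
converges uniformly. The limit vanishes at $0$ and has weak
derivative $A$, so it is $x\mapsto Ax$. Dominated convergence gives
\begin{equation}\label{infty}
I_1(r_k)=E(f_{r_k})\longrightarrow c_n.
\end{equation}

\emph{Step 3: the weight $\phi=1$.} By (\ref{mono}),
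$$I_1'(R)=4R^{-n-3}\int_M\eta\,|X^N|^2\ge0.$$
In view of (\ref{zero}) and (\ref{infty}), $I_1$ is constant, so
$X^N\equiv0$. The vertical vector
$X-\sum_ix^iX_i=(0,\,f(x)-Df(x)x)$ is then tangent, hence zero. This
says that $f_R(x)$ is independent of $R$. Letting $R\to0$ gives
$f(x)=Df(0)x$.
\end{proof}

\section{Geometric Consequences}

Take $P_0=\R^n\times\{0\}$, and let $\Pi$ be the orthogonal
projection onto it. The Jordan angles
$\theta_1,\dots,\theta_n\in[0,\frac\pi2]$ of an $n$-plane $P$ are
defined by letting $\cos\theta_i$ be the singular values of
$\Pi|_P$. If $P$ is the graph of a linear map, that map has singular
values $\tan\theta_i$, in agreement with \S2. In the canonical metric
the distance from $P$ to $P_0$ as unoriented planes is
$(\sum\theta_i^2)^{1/2}$ \cite{wo}, and $\rho(P)$ is at least this.
Put $\rho_0=\frac{\sqrt2}{4}\pi$. If $\rho(P)\le\rho_0$, then
$$\theta_i\le\rho_0<\frac\pi2,\qquad
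\theta_i+\theta_j\le\sqrt2\,\rho_0=\frac\pi2\quad(i\ne j).$$
For $\la_i=\tan\theta_i$ this gives
\begin{equation}\label{sing}
\la_i\le\tan\rho_0,\qquad\la_i\la_j\le1\quad(i\ne j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Every tangent vector $\xi$ of $M$ satisfies
$|\Pi\xi|\ge|\xi|\cos\rho_0$. So the pull-back to $M$ of the metric
of $\R^n$ is a complete Riemannian metric, for which
$\Pi:M\to\R^n$ is a local isometry. Hence $\Pi$ is a covering, and
therefore a diffeomorphism. Thus $M$ is the graph of a smooth map
$f:\R^n\to\R^m$ satisfying (\ref{sing}). In particular $f$ is
Lipschitz, and $u=\log v$ is non-negative and bounded. Lemma
\ref{sub} with $\Lambda=1$ gives
$\Delta u\ge(1-\frac1{\sqrt2})|B|^2$. By Proposition \ref{flat}, $f$
is affine.
\end{proof}

\begin{rem}\label{rem}
Lemma \ref{sub} and Proposition \ref{flat} apply to every entire
minimal graph with bounded gradient and
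$\la_i\la_j\le\Lambda<\sqrt2$ for $i\ne j$. So they also prove
Moser's theorem and \cite[Theorem A]{wa}.
\end{rem}

The proof of Theorems \ref{XY} and \ref{main} is now complete. Since
(\ref{sing}) is a closed condition, the standard rescaling argument
turns the result into a pointwise curvature estimate. This supplement
is the only place where we use elliptic estimates.

\begin{thm}\label{curv}
Let $M^n$ be minimal in $\R^{n+m}$. Suppose that the closed intrinsic
ball of radius $R$ about $p\in M$ is compact, and that
$\rho\circ\gamma\le\rho_0$ on it. Then $|B|(p)\le C(n,m)R^{-1}$.
\end{thm}

\begin{proof}
Since $|\Pi\xi|\ge|\xi|\cos\rho_0$, segments from $\Pi(p)$ of length
less than $R\cos\rho_0$ lift to curves from $p$ in the given ball.
The lifts sweep out a graph over the open ball of radius
$R\cos\rho_0$ about $\Pi(p)$. On a graph $|B|\le|D^2f|$. So, after
scaling, it suffices to bound $|D^2f(0)|$ for minimal graphs over
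$\overline U$ satisfying (\ref{sing}).

If there is no such bound, there are such maps $f^{(k)}$ with
$$\mu_k=\max_{x\in\overline U}\,(1-|x|)\,|D^2f^{(k)}(x)|
\longrightarrow\infty.$$
Let the maximum be attained at $x_k$, put $q_k=|D^2f^{(k)}(x_k)|$,
and set
$$F_k(y)=q_k\big(f^{(k)}(x_k+y/q_k)-f^{(k)}(x_k)\big),\qquad
|y|\le\mu_k/2.$$
These maps satisfy (\ref{sing}), $F_k(0)=0$, $|D^2F_k|\le2$ and
$|D^2F_k(0)|=1$. By (\ref{mss}), their components solve linear
equations with uniformly elliptic, uniformly Lipschitz coefficients.
The interior Schauder estimates \cite[Chapter 6]{gt} then bound all
their derivatives locally. A subsequence converges smoothly to an
entire solution $F$ satisfying (\ref{sing}) and $|D^2F(0)|=1$. This
contradicts Remark \ref{rem}.
\end{proof}

\begin{rem}
Suppose that $|\nabla r|\le1$ on $M$, and that $M_R=\{r\le R\}$ is
compact with $\rho\circ\gamma\le\rho_0$ on it. For $0<t<1$, Theorem
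\ref{curv} gives $|B|\le C(n,m)(1-t)^{-1}R^{-1}$ on $M_{tR}$.
Integration yields the $L^p$ estimates of
\cite[Theorems 4.1 and 5.1]{xy} for every $p\ge1$, with a constant
depending on $n$ and $m$. Unlike the constants there, it is not
explicit.
\end{rem}

\begin{thebibliography}{99}

\bibitem{al} W. K. Allard, \emph{On the first variation of a
varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{bdg} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal
cones and the Bernstein problem}, Invent. Math. \textbf{7} (1969),
243--268.

\bibitem{djx} Q. Ding, J. Jost and Y. L. Xin, \emph{Minimal graphs of
arbitrary codimension in Euclidean space with bounded 2-dilation},
arXiv:2109.09383.

\bibitem{eh} K. Ecker and G. Huisken, \emph{A Bernstein result for
minimal graphs of controlled growth}, J. Differential Geom.
\textbf{31} (1990), 397--400.

\bibitem{fc} D. Fischer-Colbrie, \emph{Some rigidity theorems for
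minimal submanifolds of the sphere}, Acta Math. \textbf{145} (1980),
29--46.

\bibitem{fl} W. H. Fleming, \emph{On the oriented Plateau problem},
Rend. Circ. Mat. Palermo \textbf{11} (1962), 69--90.

\bibitem{gh} M. Giaquinta and S. Hildebrandt, \emph{A priori
estimates for harmonic mappings}, J. Reine Angew. Math. \textbf{336}
(1982), 124--164.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{hjw} S. Hildebrandt, J. Jost and K.-O. Widman,
\emph{Harmonic mappings and minimal submanifolds}, Invent. Math.
\textbf{62} (1980), 269--298.

\bibitem{jxy} J. Jost, Y. L. Xin and L. Yang, \emph{The Gauss image
of entire graphs of higher codimension and Bernstein type theorems},
Calc. Var. Partial Differential Equations \textbf{47} (2013),
711--737; arXiv:1009.3901.

\bibitem{lo} H. B. Lawson and R. Osserman, \emph{Non-existence,
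non-uniqueness and irregularity of solutions to the minimal surface
system}, Acta Math. \textbf{139} (1977), 1--17.

\bibitem{ms} J. H. Michael and L. M. Simon, \emph{Sobolev and
mean-value inequalities on generalized submanifolds of $\R^n$}, Comm.
Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{mo} J. Moser, \emph{On Harnack's theorem for elliptic
differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961),
577--591.

\bibitem{ss} J. E. Sampaio and E. C. da Silva, \emph{On the Moser's
Bernstein theorem}, arXiv:2312.01141.

\bibitem{ssy} R. Schoen, L. Simon and S. T. Yau, \emph{Curvature
estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975),
275--288.

\bibitem{si} J. Simons, \emph{Minimal varieties in Riemannian
manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{wa} M.-T. Wang, \emph{On graphic Bernstein type results in
higher codimension}, Trans. Amer. Math. Soc. \textbf{355} (2003),
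265--271.

\bibitem{wo} Y.-C. Wong, \emph{Differential geometry of Grassmann
manifolds}, Proc. Nat. Acad. Sci. U.S.A. \textbf{57} (1967),
589--594.

\bibitem{xy} Y. L. Xin and L. Yang, \emph{Curvature estimates for
minimal submanifolds of higher codimension}, arXiv:0709.3686.

\end{thebibliography}

\end{document}
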